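\documentclass[11pt]{amsart}
\usepackage{amsmath,amsfonts,amssymb,amsthm,mathrsfs}
\usepackage[utf8]{inputenc}
\usepackage[colorlinks=true]{hyperref}
\allowdisplaybreaks
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\C}{\mathscr{C}}
\newcommand{\Sch}{\mathscr{S}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\NN}{\mathcal{N}}
\newcommand{\TT}{\mathcal{T}}
\newcommand{\ud}{\,\mathrm{d}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ub}{\overline{u}}
\newcommand{\tn}[1]{|\!|\!|#1|\!|\!|}
\let\div\relax
\DeclareMathOperator{\div}{div}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\supp}{supp}

\newtheorem{thm}{THEOREM}[section]
\newtheorem{remark}[thm]{REMARK}
\newtheorem{lemma}[thm]{LEMMA}
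\newtheorem{proposition}[thm]{PROPOSITION}

\title[Global controllability of the Vlasov-Navier-Stokes system]{On the global controllability of the Vlasov-Navier-Stokes system}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that the Vlasov-Navier-Stokes system on the torus of dimension two or three is globally exactly controllable to trajectories, in any positive time, by one control acting on the kinetic equation in an arbitrary open set. The initial data may be large and rough, the target is any solution with Gaussian tails in velocity, and the distribution function can be kept nonnegative. The proof combines the return method, an equidistribution property of uniformly accelerated particles, and a Carleman estimate whose weight is almost monotone along the characteristics.
\end{abstract}

\section{Introduction}

Let $d\in\{2,3\}$, let $\T^d:=\R^d/\Z^d$, and fix $T>0$ and a nonempty open set $\omega\subset\T^d$. This paper deals with the controlled Vlasov-Navier-Stokes system
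\begin{equation}\label{eq:VNS}
\left\{\begin{array}{ll}
\partial_t f+v\cdot\nabla_x f+\div_v[(u-v)f]=1_\omega(x)G, & \text{in }(0,T)\times\T^d\times\R^d,\\
\partial_t u+u\cdot\nabla u-\Delta u+\nabla p=j_f-\rho_f u, & \text{in }(0,T)\times\T^d,\\
\div u=0, & \text{in }(0,T)\times\T^d,\\
f|_{t=0}=f_0,\quad u|_{t=0}=u_0,
\end{array}\right.
\end{equation}
where
\[
\rho_f(t,x):=\int_{\R^d}f(t,x,v)\ud v,\qquad j_f(t,x):=\int_{\R^d}vf(t,x,v)\ud v .
\]
It is the standard model of a thin spray. The particles, with phase space density $f$, are dragged by a viscous fluid of velocity $u$, and they react on it through the Brinkman force $j_f-\rho_fu$. The state is the pair $(f,u)$. The control $G$ adds or removes particles in $\omega$, and no control appears in the fluid equation.

\subsection{Main results}

Fix $\gamma>d+1$. Let $L^\infty_\gamma$ be the space of functions on $\T^d\times\R^d$ with $\|f\|_{L^\infty_\gamma}:=\|(1+|v|)^\gamma f\|_\infty<\infty$, and let $L^q_{\div}$ be the space of divergence-free fields in $L^q(\T^d)$. A \emph{strong solution} of \eqref{eq:VNS} is a distributional solution with
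\[
f\in\C^0([0,T];L^1)\cap L^\infty(0,T;L^\infty_\gamma),\qquad u\in\C^0([0,T];L^4_{\div}).
\]
The velocity of such a solution is of class $\C^{1,1/8}$ in $x$ for $t>0$ (Lemma \ref{lem:NS}). Because of this smoothing, arbitrary final states cannot be reached. The natural question is whether every state can be driven exactly onto a given uncontrolled trajectory. The answer is positive, with no condition on the size of the data, on $T$ or on $\omega$.

\begin{thm}\label{thm:main}
Let $(\hat f,\hat u)$ be a strong solution on $[0,T]$ of the system with $G=0$, such that for some $C,c>0$
\begin{equation}\label{eq:gauss}
|\hat f(t,x,v)|+|\nabla_v\hat f(t,x,v)|\le Ce^{-c|v|^2}.
\end{equation}
For every $f_0\in L^\infty_\gamma$ and $u_0\in L^4_{\div}$ there is a control $G$ for which \eqref{eq:VNS} has a unique strong solution on $[0,T]$, and
\[
f(T)=\hat f(T),\qquad u(T)=\hat u(T).
\]
The control belongs to $L^q((0,T)\times\T^d\times\R^d)$ for all $q\in[1,\infty)$, and it vanishes for $(t,x)$ outside a compact subset of $(0,T)\times\omega$. Moreover:
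\begin{enumerate}
\item[(i)] if $f_0\ge0$ and $\hat f\ge0$, then $f\ge0$;
\item[(ii)] if $u_0$ and $\hat u$ are smooth, and $f_0$ and all the $\hat f(t)$ belong to the Schwartz class $\Sch(\T^d\times\R^d)$, then $u$ is smooth and $f,G\in\C^\infty([0,T];\Sch)$.
\end{enumerate}
\end{thm}

The choice $(\hat f,\hat u)=(0,0)$ gives small-time global null controllability. Since the characteristic flow is Lipschitz, \eqref{eq:gauss} holds as soon as $\hat f(0)$ and $\nabla_{x,v}\hat f(0)$ have Gaussian bounds. This covers Maxwellian tails and compact supports. If the fluid is only required to end near its target, then the final distribution function can be arbitrary.

\begin{thm}\label{thm:second}
Let $f_0,f_1\in L^\infty_\gamma$, $u_0\in L^4_{\div}$, let $u_1\in\C^1(\T^d)$ be divergence free, and let $\nu>0$. There is a control $G$, with the same integrability and support as above, for which \eqref{eq:VNS} has a unique strong solution, and
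\[
f(T)=f_1,\qquad\|u(T)-u_1\|_{\C^1}\le\nu .
\]
If $f_0,f_1\ge0$, then $f\ge0$.
\end{thm}

\begin{remark}\label{rem:mass}
Two variants are available if the sign of $f$ is not prescribed (see Section \ref{sec:end}). If the initial and final masses agree, one can require $\iint G\ud x\ud v=0$ for almost every $t$. Alternatively, one can take $G$ bounded, and continuous when the initial and target distribution functions are continuous.
\end{remark}

\subsection{Previous work}

\subsubsection{The controllability of kinetic equations}
The subject starts with the work of O.~Glass \cite{Glass} on the Vlasov-Poisson system. He combined the return method with an absorption of the particles in $\omega$. This gave a small-data result for any $\omega$ in dimension two, and a global result when $\omega$ contains a hyperplane. O.~Glass and D.~Han-Kwan then treated external forces \cite{GHK1} and the Vlasov-Maxwell system \cite{GHK2}.

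Kinetic-fluid systems were first considered by I.~Moyano. In \cite{MoyanoVS} he proved the exact controllability of $f$ for the two-dimensional Vlasov-Stokes system with small data, and he proposed \eqref{eq:VNS} as a next problem. The closest result to ours, and the only one we know for \eqref{eq:VNS}, is his theorem in \cite{MoyanoVNS}. It states that $(0,0)$ can be reached when $d=2$, $\omega$ contains a strip, $T$ is large, and $f_0$ and $u_0$ satisfy smallness conditions. Theorem \ref{thm:main} removes these four restrictions and allows nonzero targets. We borrow two ideas from these papers: particles placed in $\omega$ can exert a prescribed force on the fluid \cite{MoyanoVS,MoyanoVNS}, and a uniform flow can push particles towards $\omega$ \cite{MoyanoVNS}.

\subsubsection{A short review on the Vlasov-Navier-Stokes system}
The Brinkman force is derived in \cite{DGR}, and global weak solutions are built in \cite{BDGM}. Uniqueness in dimension two is proved in \cite{HMMM}, and the large time behaviour near equilibrium is described in \cite{HMM}. As in \cite{HMMM}, we bound the moments of $f$ through an $L^1_tL^\infty_x$ norm of the velocity.

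For the Navier-Stokes equations alone, global exact controllability to trajectories by a localised force is due to Coron and Fursikov \cite{CF} on closed surfaces, and to Fursikov and Imanuvilov \cite{FI99} on $\T^3$. The proofs join a fast potential flow, introduced by Coron \cite{Coron96} (see also \cite{CMS}), to a local result based on Carleman estimates (see \cite{FI96,Im,FCGIP}). Carleman weights adapted to a coupled transport equation appear, for instance, in \cite{BEG}.

\subsection{Strategy of the proof}

\subsubsection{Obstructions to controllability}
There are three difficulties.
\begin{description}
\item[Geometry] Slow particles do not reach $\omega$ in time, and fast ones may avoid it forever \cite{Glass}. Velocities are unbounded, so both kinds are present after any fixed acceleration.
\item[Large data] A strong flow creates a strong Brinkman force on the whole torus. In dimension three we must also keep the solution regular.
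\item[Anticipation] Near the final time, $f$ is determined by $\hat f(T)$ and by the \emph{future} values of $u$. The fluid equation thus contains a nonlocal term which is linear in $u-\hat u$. Terms of memory type are known to destroy null controllability in general \cite{CZZ}.
\end{description}

\subsubsection{The return method}
Following the return method \cite{Coron}, we go through a large reference trajectory. Its velocity is uniform in space, except during a fixed number of very short intervals. A uniform flow translates the cloud without deforming it, so the density bounds do not depend on its strength. This is what allows large data.

\subsubsection{Strategy of the proof of Theorem \ref{thm:main}}
\begin{description}
\item[Step 1] We give the cloud successive bulk velocities $\lambda\xi,2\lambda\xi,\dots,N\lambda\xi$. Each Fourier mode of a test function can resonate with a given particle for at most one of them. Hence every particle visits $\omega$, whatever its velocity. During these visits the initial particles are replaced by those of the target. The fluid is moved from one uniform velocity to the next by a potential flow.
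\item[Step 2] On a short final interval we control the fluid exactly. We use a Carleman weight that increases along the characteristics, up to an error which the Gaussian tails absorb. The anticipating term is then a perturbation. Such a weight does not allow us to prescribe the fluid velocity at the beginning of the interval: a smooth correction has to be added to it.
\item[Step 3] Step 1 produces this correction approximately, and the error is fed back to Step 2. One fixed-point argument closes both steps together.
\end{description}

\subsubsection{Notation}
We write $\|\cdot\|_q$ for $L^q$ norms, $\C^s$ for H\"older spaces (so that $\C^{9/8}=\C^{1,1/8}$), and $L^q_tX$ for $L^q(J;X)$ when the interval $J$ is clear. The Leray projector is $\PP:=I-\nabla\Delta^{-1}\div$, and it preserves constants. In both dimensions $\curl u$ is the matrix $(\partial_ku_i-\partial_iu_k)_{i,k}$, so that $\PP(u\cdot\nabla u)=\PP((\curl u)u)$. Finally,
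\[
\TT_uf:=\partial_tf+v\cdot\nabla_xf+\div_v[(u-v)f].
\]

\subsubsection{Structure of the article}
Section \ref{sec:char} describes the exchange of particles. Sections \ref{sec:ref}, \ref{sec:local} and \ref{sec:fix} carry out Steps 1, 2 and 3. The theorems are proved in Section \ref{sec:end}, and Section \ref{sec:concl} lists open questions. The appendices contain the results we need on potential flows, on the Navier-Stokes system and on Carleman estimates.

\section{Some remarks on the characteristic equations}\label{sec:char}

Let $T_*\in(0,T]$ and $u\in L^1(0,T_*;\C^1)$. For $z=(x,v)$, let $Z(t,s,z)=(X,V)(t,s,z)$ solve
\[
\dot X=V,\qquad\dot V=u(t,X)-V,\qquad Z(s,s,z)=z .
\]
The map $Z(t,s,\cdot)$ is a $\C^1$ diffeomorphism with Jacobian $e^{d(s-t)}$. Its differential is bounded in terms of $T$ and $\|u\|_{L^1_t\C^1}$.

We fix $\sigma\in\C^\infty_c(\omega)$ with $\sigma\ge0$ and $\int\sigma=1$. We also fix $\Theta\in\C^\infty(\R;[0,1])$ with $\Theta=1$ on $(-\infty,0]$ and $\Theta=0$ on $[1/4,\infty)$. Given $f_0,f_*\in L^\infty_\gamma$ and a nonnegative $\beta\in\C_c^\infty(0,T_*)$, put
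\begin{gather*}
f^+(t,z):=e^{dt}f_0(Z(0,t,z)),\qquad f^-(t,z):=e^{d(t-T_*)}f_*(Z(T_*,t,z)),\\
\E(t,z):=\int_0^t\beta(s)\sigma(X(s,t,z))\ud s .
\end{gather*}
The functions $f^\pm$ solve $\TT_uf^\pm=0$, and $\E$ measures the exposure of a particle to the control region. Our version of the absorption procedure of \cite{Glass} is
\begin{equation}\label{eq:mix}
f[u]:=\Theta(\E)f^++(1-\Theta(\E))f^- .
\end{equation}
Differentiation along the characteristics gives
\begin{equation}\label{eq:G0}
\TT_uf[u]=\beta(t)\sigma(x)\Theta'(\E)(f^+-f^-),\qquad f[u](0)=f_0 .
\end{equation}
The source is supported in $\omega$. Moreover $f[u]=f^-$ wherever $\E\ge1/4$, and $f[u]\ge0$ if $f_0,f_*\ge0$.

We shall work with fields $u$ for which there is a Lipschitz curve $\V:[0,T_*]\to\R^d$ such that
\begin{equation}\label{eq:frame}
\V(0)=\V(T_*)=0,\qquad\|u-\V-\V'\|_{L^1(0,T_*;L^\infty)}\le M .
\end{equation}
The curve $\V$ is the bulk velocity of the cloud. Indeed, along any characteristic, $W:=V-\V$ solves
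\begin{equation}\label{eq:W}
\dot W+W=u(t,X)-\V-\V' .
\end{equation}

\begin{lemma}\label{lem:moments}
Under \eqref{eq:frame}, the function $f=f[u]$ satisfies
\[
|f(t,x,v)|\le C(T,M,\gamma)\,\frac{\|f_0\|_{L^\infty_\gamma}+\|f_*\|_{L^\infty_\gamma}}{(1+|v-\V(t)|)^\gamma}.
\]
In particular $\|\rho_f\|_\infty+\|j_f-\rho_f\V\|_\infty\le R$, where $R$ depends only on $T,M,\gamma$ and on bounds for these two norms, and not on $\V$ or $\beta$. If $u_n\to u$ in $L^1_t\C^1$, then $(1+|v|)(f[u_n]-f[u])\to0$ in $L^1$.
\end{lemma}

\begin{proof}
By \eqref{eq:W}, $|W(t)|\le e^T(|W(s)|+M)$ for all $s,t$. Taking $s=0$ and $s=T_*$ gives the bound for $f^+$ and $f^-$, hence for $f$. The bound on the moments follows since $\gamma>d+1$.

If $u_n\to u$, then $Z_n\to Z$ uniformly by Gronwall's lemma, and so $\E_n\to\E$ uniformly. The Jacobians do not depend on $n$. Approximating $f_0$ and $f_*$ in $L^1$ by compactly supported continuous functions, we get $f_n^\pm(t)\to f^\pm(t)$ in $L^1$ for each $t$. The pointwise bound, with $\V=0$, controls the large velocities.
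\end{proof}

\section{Construction of a reference trajectory}\label{sec:ref}

\subsection{The particles}
We first show that a fixed number of large bulk velocities brings all the particles into $\omega$.

\begin{proposition}\label{prop:sweep}
There exist $N\in\N^*$, $\xi\in\Z^d$ and $L>0$, depending only on $\sigma$, with the following property. Assume \eqref{eq:frame}, let $\lambda\ge4ML\|\nabla\sigma\|_\infty$, and let $J_1<\dots<J_N$ be disjoint subintervals of $[0,T_*]$ of length $L/\lambda$. If
\[
\V=i\lambda\xi\quad\text{and}\quad\beta\ge\lambda/L\quad\text{on }J_i,\qquad i=1,\dots,N,
\]
then $\E(T_*,\cdot)\ge1/4$ on $\T^d\times\R^d$.
\end{proposition}

\begin{proof}
Write $\sigma=\sum_k\sigma_ke^{2\pi\mathrm{i}k\cdot x}$, so that $\sigma_0=1$. Choose $K\in\N^*$ with $\sum_{|k|_\infty>K}|\sigma_k|\le1/4$, and set
\[
N:=(2K+1)^d,\qquad\xi:=\big(1,2K+1,\dots,(2K+1)^{d-1}\big),\qquad L:=8\sum_k|\sigma_k| .
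\]
Then $|k\cdot\xi|\ge1$ for each of the $N-1$ frequencies $k$ with $0<|k|_\infty\le K$.

Consider the characteristic issued from $(x,v)$ at time $0$. By \eqref{eq:W}, we have $|V(t)-\V(t)-e^{-t}v|\le M$. Hence on $J_i$ the curve $X$ stays within $ML/\lambda$ of a curve $X_i$ with
\[
\dot X_i(t)=i\lambda\xi+e^{-t}v .
\]
Say that $i$ is resonant for $k$ if $|k\cdot\dot X_i(t)|<\lambda/4$ for some $t\in J_i$. Let $0<|k|_\infty\le K$, and suppose that $i<i'$ are both resonant for $k$, at times $t\le t'$. Multiply the two inequalities by $e^t$ and $e^{t'}$, and eliminate $k\cdot v$. This gives
\[
\lambda|k\cdot\xi|\,(i'e^{t'}-ie^t)<\tfrac\lambda2e^{t'},
\]
which is impossible because $i'e^{t'}-ie^t\ge e^{t'}$. So each of these $N-1$ frequencies has at most one resonant index, and some $i$ is resonant for none of them.

Fix such an $i$. Van der Corput's lemma \cite[Ch.~VIII]{Stein} states that $|\int e^{\mathrm{i}\phi}|\le3/\Lambda$ on an interval where $\phi'$ is monotone and $|\phi'|\ge\Lambda$. Since $k\cdot\dot X_i$ is monotone, it gives $|\int_{J_i}e^{2\pi\mathrm{i}k\cdot X_i}\ud t|\le2/\lambda$ for $0<|k|_\infty\le K$. Therefore
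\[
\frac\lambda L\int_{J_i}\sigma(X(t))\ud t\ge1-\frac14-\frac2L\sum_k|\sigma_k|-\|\nabla\sigma\|_\infty\frac{ML}\lambda\ge\frac14 .\qedhere
\]
\end{proof}

\subsection{The fluid}
In the rest of this section $\rho$ is a given bounded coefficient, and the fluid is driven by a force $h$ supported in $\omega$. This force will be produced by particles in Section \ref{sec:end}. Let $\ub=\PP a$ be the potential flow of Lemma \ref{lem:flush}, and set $M_*:=\|\ub\|_{L^1(0,1;L^\infty)}+1$. The main point of the next result is that $M_*$ does not depend on the data.

\begin{proposition}\label{prop:reset}
Let $D\ge1$ and $\nu\in(0,1)$. There exist $\ell\in(0,\nu)$, $C>0$, and a continuous affine map $(u_0,u_1,\rho)\mapsto h$, from $L^2_{\div}\times L^2_{\div}\times L^2((0,\ell)\times\T^d)$ into a finite-dimensional subspace of $\C_c^\infty((0,\ell)\times\omega)$, such that the following holds. If
\[
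\|u_0\|_4,\quad\|u_1\|_{\C^{9/8}},\quad\|\rho\|_\infty,\quad\|S\|_\infty\ \le D,
\]
then the solution of
\[
\partial_tu-\Delta u+\PP(u\cdot\nabla u+\rho u)=\PP(S+h),\qquad u(0)=u_0,
\]
exists on $[0,\ell]$, and
\[
\|u(\ell)-u_1\|_{\C^1}\le\nu,\qquad\|u\|_{L^1_tL^\infty}\le M_*,\qquad\|u\|_{L^\infty_tL^4}\le C .
\]
\end{proposition}

\begin{proof}
We take $\ell=\eps+\kappa$. The control acts on $(0,\eps)$ and vanishes afterwards.

\emph{Step 1. Weak approximation on $[0,\eps]$.} We claim that there is $D_1\ge D$, depending only on $D$, such that for each $\alpha>0$ and all small enough $\eps$ we can achieve
\begin{equation}\label{eq:weakapp}
\|u(\eps)\|_4\le D_1,\qquad\|u(\eps)-u_1\|_{H^{-2}}\le\alpha,\qquad\|u\|_{L^1(0,\eps;L^\infty)}\le M_*-\tfrac12 .
\end{equation}

Put $\tau=t/\eps$ and $U(t):=\eps^{-1}\ub(\tau)$. Since $\curl\ub=\curl a$, the field $U$ solves the Navier-Stokes equations with the force
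\[
h^0:=\eps^{-2}\big(\partial_\tau a+(\curl a)\ub\big)-\eps^{-1}\Delta a\in\C_c^\infty((0,\eps)\times\omega).
\]
Let $y^0$ solve the linearised Euler equation \eqref{eq:euler} with initial datum $u_0$ and force $-\rho(\eps\tau)\ub(\tau)$. Then $\|u_1-y^0(1)\|_4\le D_0$, where $D_0$ depends only on $D$. Take $\Gamma$ from Lemma \ref{lem:Gamma}, with accuracy $\alpha/(2D_0)$. Set $h^1:=\Gamma(u_1-y^0(1))$, and let $y^1$ solve \eqref{eq:euler} with zero initial datum and force $h^1$. The field $y^1$ is smooth, with bounds depending on $\Gamma$ and $D$ but not on $\eps$, and
\begin{equation}\label{eq:y1}
\|y^1(1)\|_4\le2D_0,\qquad\|y^0(1)+y^1(1)-u_1\|_{H^{-2}}\le\alpha/2 .
\end{equation}
We choose $h(t):=h^0(t)+\eps^{-1}h^1(\tau)$, which depends on $(u_0,u_1,\rho)$ as stated.

Let $b(t):=U(t)+y^1(\tau)$. Then $r:=u-b$ solves \eqref{eq:r} with $r(0)=u_0$ and with the source
\[
\tilde S=S-\rho b+\Delta y^1-y^1\cdot\nabla y^1 .
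\]
For $\eps$ small, depending on $\Gamma$ and $D$,
\[
\|\nabla b\|_{L^1_tL^\infty}\le\|\nabla\ub\|_{L^1_tL^\infty}+1,\qquad\|\tilde S\|_{L^1_tL^4}\le DM_* .
\]
By Lemma \ref{lem:L4}, $r$ exists on $[0,\eps]$ for small $\eps$, with $\|r\|_{L^\infty_tL^4}\le C_D$ and $\|r\|_{L^1_tL^\infty}\le C_D\eps^{1/8}$. The constant $C_D$ does not depend on $\Gamma$. As $u(\eps)=y^1(1)+r(\eps)$, we obtain the first and third inequalities of \eqref{eq:weakapp}.

Next, $\tilde u(\tau):=(u-U)(\eps\tau)$ solves \eqref{eq:euler} with initial datum $u_0$ and force
\[
-\rho\ub+h^1+\eps\big(\Delta\tilde u-\div(\tilde u\otimes\tilde u)-\rho\tilde u+S\big).
\]
The last bracket is bounded in $L^\infty_\tau H^{-2}$ uniformly in $\eps$. Hence $u(\eps)=y^0(1)+y^1(1)+O(\eps)$ in $H^{-2}$, and \eqref{eq:y1} gives the second inequality.

\emph{Step 2. Smoothing on $[\eps,\eps+\kappa]$.} We choose $\kappa<\nu/2$, depending only on $D$ and $\nu$, so that two properties hold for all $\rho$ and $S$ bounded by $D$ and for $h=0$.
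\begin{itemize}
\item Solutions whose initial $L^4$ norm is at most $D_1$ exist for a time $\kappa$, stay bounded in $L^4$, and have $L^1_tL^\infty$ norm at most $1/2$. This is Lemma \ref{lem:L4} with $b=0$.
\item A solution issued from $u_1$, with $\|u_1\|_{\C^{9/8}}\le D$, is within $\nu/2$ of $u_1$ in $\C^1$ after time $\kappa$. This is Lemma \ref{lem:NS}(b).
\end{itemize}
There is then $\alpha>0$ such that the first two inequalities of \eqref{eq:weakapp} imply $\|u(\eps+\kappa)-u_1\|_{\C^1}\le\nu$. Indeed, suppose not, and take a sequence of counterexamples on an interval of length $\kappa$, with $\alpha\to0$. Along a subsequence the targets converge in $\C^1$ to some $u_1$, and the initial values converge weakly in $L^4$ to the same $u_1$. By Lemma \ref{lem:NS}(c), the final values converge in $\C^1$ to that of a solution issued from $u_1$. This contradicts the second property.

We fix this $\alpha$, then $\Gamma$, and finally $\eps<\nu/2$.
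\end{proof}

\subsection{Description of the reference trajectory}
We now assemble the two constructions. Set
\[
M_0:=(2N+2)(M_*+1)+2N+1 .
\]
This number depends only on the choices of $\sigma$ and $\ub$. In particular it does not depend on the bound $R$ below.

\begin{proposition}\label{prop:fast}
Let $R,D\ge1$, $\nu\in(0,1)$ and $u_0\in L^4_{\div}$. There exist $T_1\in(0,\nu)$, a Lipschitz curve $\V$ on $[0,T_1]$ vanishing at both ends, and a nonnegative $\beta\in\C_c^\infty(0,T_1)$, with the following properties.
\begin{enumerate}
\item[(i)] We have $\E(T_1,\cdot)\ge1/4$ for every $u\in L^1(0,T_1;\C^1)$ such that
\begin{equation}\label{eq:M0}
\|u-\V-\V'\|_{L^1(0,T_1;L^\infty)}\le M_0 .
\end{equation}
\item[(ii)] To each $(\rho,j,u_1)$ with $\|\rho\|_\infty+\|j\|_\infty\le R$, $\div u_1=0$ and $\|u_1\|_{\C^{9/8}}\le D$, we can associate $h\in\C_c^\infty((0,T_1)\times\omega)$ such that the solution of
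\begin{equation}\label{eq:fast}
\partial_tu-\Delta u+\PP(u\cdot\nabla u)=\PP\big(j+\rho(\V-u)+h\big),\qquad u(0)=u_0,
\end{equation}
exists on $[0,T_1]$, satisfies \eqref{eq:M0}, and $\|u(T_1)-u_1\|_{\C^1}\le\nu$.
\item[(iii)] The resulting map $(\rho,j,u_1)\mapsto(u,u(T_1))$ is continuous from the topology of $L^1\times L^1\times L^2$ to $L^1_t\C^1\times\C^1$, and its range is relatively compact.
\end{enumerate}
\end{proposition}

\begin{proof}
The interval $[0,T_1]$ consists of $4N+3$ stages, each shorter than $\nu/(4N+3)$. There are $N+1$ \emph{kicks} of length $\kappa$, which alternate with $N$ \emph{sweeps} of length $L/\lambda$. Before, between and after these $2N+1$ stages we place $2N+2$ \emph{resets} of length $\ell$.

The curve $\V$ starts from $0$. It is constant during resets and sweeps, and affine during kicks. The $i$-th kick takes it to $i\lambda\xi$ for $i\le N$, and the last kick takes it back to $0$. We choose any admissible $\beta$ with $\beta\ge\lambda/L$ on the sweeps.

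To each sweep we attach the constant vector $c=\V$, and to each kick the constant vector $c=\V'$. During these stages $h=0$. During a reset, $h$ is given by Proposition \ref{prop:reset}. Its target is the vector $c$ of the next stage, or $u_1$ for the last reset. Thus each kick or sweep starts with $\|u-c\|_4\le1$, and there $r:=u-c$ solves \eqref{eq:r} with $b=c$ and $\tilde S=j+\rho(\V-c)$. We choose $\lambda$, $\kappa$ and $\ell$ in this order.

\emph{Sweeps.} Here $\tilde S=j$ and $u-\V-\V'=r$. Lemma \ref{lem:L4} applies with a bound depending only on $R$. For $\lambda$ large, the solution exists during the stage and $\|r\|_{L^1_tL^\infty}\le1$. We also require $\lambda\ge4M_0L\|\nabla\sigma\|_\infty$, so that (i) follows from Proposition \ref{prop:sweep}.

\emph{Kicks.} Here $\|\tilde S\|_{L^1_tL^4}\le R(1+2N\lambda|\xi|)$ for every $\kappa\le1$, and $u-\V-\V'=r-\V$. By Lemma \ref{lem:L4}, for $\kappa$ small the solution exists during the stage and $\|r-\V\|_{L^1_tL^\infty}\le1$.

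\emph{Resets.} Here $S=j+\rho\V$. This source, the targets, and the $L^4$ norms of $u_0$ and of the final states of kicks and sweeps are bounded by a number $D'$ that does not depend on $\ell$. Apply Proposition \ref{prop:reset} with $D'$ and an accuracy $\nu'\le\nu/(4N+3)$ such that $\nu'N\lambda|\xi|\le1$. Each reset then contributes at most $M_*+1$ to the norm in \eqref{eq:M0}.

Adding the contributions proves (ii). The controls $h$ stay bounded, and $u$ stays bounded in $L^\infty_tL^4$, so the range is relatively compact by Lemma \ref{lem:NS}(c). Continuity follows stage by stage from the same lemma and from the continuity of $h$ in Proposition \ref{prop:reset}.
\end{proof}

\section{Controllability near the target}\label{sec:local}

In this section $I:=(-\delta,0)$, where $\delta$ is small. Fix balls $\omega_0\Subset\omega_1\Subset\omega$, let $\eta\in\C^\infty(\T^d)$ be given by Lemma \ref{lem:carleman}, and put
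\begin{equation}\label{eq:weights}
\theta(t):=|t|^{-3/2},\qquad\Psi(t):=|t|^{-7/4},\qquad\Phi(t,x):=\Psi(t)+\theta(t)\eta(x).
\end{equation}
The term $\Psi$ dominates. This will give both the smoothness of the control at $t=0$ and the monotonicity of $\Phi$ along characteristics. We take $\delta$ so small that $\Phi\ge\Psi/2$ and $\partial_t\Phi\ge\Psi'/2$ on $(-2\delta,0)$. We write
\[
\|F\|_\Phi:=\|e^\Phi F\|_{L^2(I\times\T^d)},\qquad\tn{w}:=\|w\|_\Phi+\|\curl w\|_\Phi .
\]
Constants denoted by $C$, $C_*$, $C_1,\dots$ do not depend on $\delta$, whereas $C_\delta$ may depend on it.

\subsection{The Stokes system with a corrected initial datum}

\begin{proposition}\label{prop:stokes}
For every small $\delta$ there is a linear map $(F,e)\mapsto(w,h,w_*)$, defined for $\|F\|_\Phi<\infty$ and $e\in L^2_{\div}$, such that
\begin{gather}
\partial_tw-\Delta w=\PP(F+h)\ \text{ on }I,\qquad\div w=0,\qquad w(-\delta)=e+w_*,\label{eq:stokes}\\
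\tn{w}\le C_*\delta^{3/4}\|F\|_\Phi+C_\delta\|e\|_2,\label{eq:gain}\\
\|h\|_{\C^m(\R\times\T^d)}+\|w_*\|_{\C^m}\le C_{\delta,m}\big(\|F\|_\Phi+\|e\|_2\big)\qquad(m\in\N),\label{eq:smooth}
\end{gather}
and $h$ is supported in a compact subset of $(-\delta,0]\times\omega$.
\end{proposition}

\begin{proof}
\emph{Step 1. The heat equation.} Extend $F$ by zero to $Q:=(-2\delta,0)\times\T^d$. By \eqref{eq:carlpar}, the linear form $\varphi\mapsto\iint F\cdot\varphi$ on $\C_c^\infty(Q)$ is bounded by $C\|F\|_\Phi$ times the $L^2\times L^2$ norm of
\[
\big(\theta^{-3/2}e^{-\Phi}(\partial_t+\Delta)\varphi,\ 1_{\omega_0}e^{-\Phi}\varphi\big).
\]
The Riesz theorem, in the closure of the space of such pairs, yields $y$ and $g$, linear in $F$, with $g=0$ outside $\omega_0$ and
\[
\partial_ty-\Delta y=F+g\ \text{ in }Q,\qquad\|\theta^{3/2}e^\Phi y\|_{L^2(Q)}+\|e^\Phi g\|_{L^2(Q)}\le C\|F\|_\Phi .
\]
No initial condition is imposed. Locally in time, $y\in H^1_tL^2\cap L^2_tH^2$.

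Let $\varpi:=\chi\theta e^{2\Phi}$, where $\chi\in\C_c^\infty((-2\delta,0);[0,1])$ and $|\chi'|\le C/|t|$. Then $|\partial_t\varpi|+|\Delta\varpi|\le C\theta^3e^{2\Phi}$, and
\[
\iint\varpi|\nabla y|^2=\frac12\iint(\partial_t\varpi+\Delta\varpi)|y|^2+\iint\varpi(F+g)\cdot y .
\]
Letting $\chi\to1$ on $I$, we find
\begin{equation}\label{eq:y}
\|\theta^{3/2}y\|_\Phi+\|\theta^{1/2}\nabla y\|_\Phi\le C\|F\|_\Phi .
\end{equation}

\emph{Step 2. The divergence.} For large $s$ we construct a linear operator $B_s$ on $L^2(\T^d)$, with values supported in $\omega_1$, such that
\begin{equation}\label{eq:Bs}
s^{-1/2}\|e^{s\eta}\PP(y+B_sy)\|_2+s^{-1}\|e^{s\eta}\nabla B_sy\|_2\le C\|e^{s\eta}y\|_2,\qquad\|B_s\|_{L^2\to H^2}\le e^{Cs}.
\end{equation}
Let $\chi_0\in\C_c^\infty(\omega_1)$ equal $1$ on $\omega_0$. By \eqref{eq:carlell}, the form
\[
\mathfrak a(\varphi,\varphi'):=\int e^{-2s\eta}\big(\Delta\varphi\cdot\Delta\varphi'+s^3\chi_0^2\,\varphi\cdot\varphi'\big)
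\]
is coercive on $H^2$. Let $\varphi$ solve $\mathfrak a(\varphi,\varphi')=\int y\cdot\varphi'$ for all $\varphi'\in H^2$. Then $\mathfrak a(\varphi,\varphi)^{1/2}\le Cs^{-3/2}\|e^{s\eta}y\|_2$. Put
\[
A:=e^{-2s\eta}\Delta\varphi,\qquad B_sy:=-s^3\chi_0^2e^{-2s\eta}\varphi .
\]
We have $\Delta A=y+B_sy$. Using \eqref{eq:carlell} again,
\[
s^{3/2}\|e^{s\eta}A\|_2+\|e^{s\eta}B_sy\|_2+s^{-1}\|e^{s\eta}\nabla B_sy\|_2\le C\|e^{s\eta}y\|_2,
\]
and $\|B_sy\|_{H^2}\le e^{Cs}\|y\|_2$. The $H^2$ estimate for $e^{s\eta}A$ and interpolation give
\[
\|e^{s\eta}\nabla^2A\|_2\le C\|e^{s\eta}\Delta A\|_2+Cs^2\|e^{s\eta}A\|_2\le Cs^{1/2}\|e^{s\eta}y\|_2 .
\]
Since $\PP(y+B_sy)=\Delta A-\nabla\div A$, this proves \eqref{eq:Bs}.

Let $\chi_k(t):=\chi_*(\Psi(t)-k)$, where the integer translates of $\chi_*\in\C_c^\infty(-1,1)$ form a partition of unity. We keep only the indices $k$ for which $\supp\chi_k$ meets $I$, and we set $s_k:=k^{6/7}$. On the time interval $\{|\Psi-k|\le3\}$ we have
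\begin{equation}\label{eq:frozen}
|\theta-s_k|\le3,\qquad|\Phi-k-s_k\eta|\le C,\qquad\Psi'\le Ck^2 .
\end{equation}
Define
\[
b:=\sum_k\chi_kB_{s_k}y,\qquad w^0:=\PP(y+b),\qquad h^0:=g+(\partial_t-\Delta)b .
\]
Then $\partial_tw^0-\Delta w^0=\PP(F+h^0)$ on $I$, and $h^0$ is supported in $\omega_1$. As $\curl w^0=\curl y+\curl b$, the estimates \eqref{eq:y}--\eqref{eq:frozen} give
\begin{equation}\label{eq:w0}
\tn{w^0}\le C\big(\|\theta y\|_\Phi+\|\nabla y\|_\Phi\big)\le C\delta^{3/4}\|F\|_\Phi .
\end{equation}
Maximal $L^2$ regularity, applied after a cutoff in time, bounds $\partial_ty$ on $\{|\Psi-k|<1\}$ by the $L^2$ norms of $F+g$ and $k^2y$ on $\{|\Psi-k|<2\}$. It also bounds $y(-\delta)$ in $H^1$. With $h_k:=1_I\chi_kh^0$, we obtain
\begin{equation}\label{eq:hk}
\|h_k\|_{L^2}\le C_\delta e^{-k+Cs_k}\|F\|_\Phi,\qquad\|w^0(-\delta)\|_{H^1}\le C_\delta\|F\|_\Phi .
\end{equation}

\emph{Step 3. Smoothing the control and the initial datum.} Let $\varrho_\eps$ be a space-time mollifier supported in $\{\eps/2<t<\eps,\ |x|<\eps\}$, and let $h_k^\sharp:=\varrho_{\eps_k}*h_k$. We require $\eps_k$ to be so small that $h_k^\sharp$ is supported in $\{\Psi<k+2\}$ and in a fixed compact subset of $\omega$. A bound $\eps_k\le ck^{-2}$, with $c$ small, is enough.

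Let $p_k$ solve $\partial_tp_k-\Delta p_k=\PP h_k$ and vanish in the past. On bounded time intervals it is controlled in $H^1_tL^2\cap L^2_tH^2$ by $\|h_k\|_{L^2}$. By interpolation, $z_k:=\varrho_{\eps_k}*p_k-p_k$ satisfies
\[
\|z_k\|_{L^2(I;H^1)}\le C\eps_k^{1/2}\|h_k\|_{L^2}.
\]
It vanishes for $t\le-\delta$ and for $\Psi\le k-1$. Let $\zeta_k:=\zeta(\Psi-k)$, where $\zeta$ is smooth, $\zeta=1$ on $(-\infty,2]$ and $\zeta=0$ on $[3,\infty)$. Then
\[
(\partial_t-\Delta)(\zeta_kz_k)=\PP(h_k^\sharp-h_k)+\zeta_k'z_k .
\]
By \eqref{eq:frozen} and \eqref{eq:hk}, for some $C_0\ge1$,
\[
\tn{\zeta_kz_k}+\|\zeta_k'z_k\|_\Phi\le C_\delta k^2e^{C_0s_k}\eps_k^{1/2}\|F\|_\Phi .
\]
Choose $\eps_k:=\eps_0e^{-4C_0s_k}$ with $\eps_0$ small. The sum of these bounds is then at most $C_\delta\eps_0^{1/2}\|F\|_\Phi$. Moreover
\[
\|h_k^\sharp\|_{\C^m}\le C_m\eps_k^{-m-2}\|h_k\|_{L^2}\le C_{\delta,m}\eps_0^{-m-2}e^{-k+C_ms_k}\|F\|_\Phi ,
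\]
which is summable because $s_k=k^{6/7}$. So $h:=\sum_kh_k^\sharp$ converges in $\C^\infty(\R\times\T^d)$, and it has the required support.

Let $\zeta_*$ be smooth, with $\zeta_*(-\delta)=1$ and $\zeta_*=0$ on $[-\delta/2,0]$. For $e\in L^2_{\div}$ put
\[
He:=\zeta_*e^{(t+\delta)\Delta}e,\qquad H'e:=(\partial_t-\Delta)He=\zeta_*'e^{(t+\delta)\Delta}e .
\]
Then $\tn{He}+\|H'e\|_\Phi\le C_\delta\|e\|_2$. Set $w_*:=e^{\eps_0\Delta}w^0(-\delta)$ and $e_*:=w_*-w^0(-\delta)$. By \eqref{eq:hk}, $\|e_*\|_2\le C_\delta\eps_0^{1/2}\|F\|_\Phi$. The field
\[
w^1:=w^0+\sum_k\zeta_kz_k+He_*
\]
satisfies $w^1(-\delta)=w_*$ and
\[
\partial_tw^1-\Delta w^1=\PP(F+\mathcal RF+h),\qquad\mathcal RF:=\sum_k\zeta_k'z_k+H'e_* .
\]
We fix $\eps_0$, depending on $\delta$, so that $\|\mathcal RF\|_\Phi\le\frac12\|F\|_\Phi$ and so that $w^1$ satisfies $\tn{w^1}\le2C\delta^{3/4}\|F\|_\Phi$, with $C$ as in \eqref{eq:w0}.

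Given $(F,e)$, we apply this construction to $(I+\mathcal R)^{-1}(F-H'e)$, where $I$ here denotes the identity, and we set $w:=w^1+He$. This gives \eqref{eq:stokes}--\eqref{eq:smooth}.
\end{proof}

\subsection{The Brinkman force}
Let the target be as in Theorem \ref{thm:main}, and assume in addition that
\begin{equation}\label{eq:extra}
\hat u\in L^\infty(0,T;\C^{9/8}).
\end{equation}
Given $T_*\in[\delta,T]$, we translate time so that $I=(T_*-\delta,T_*)$, and we translate the weights accordingly. For a divergence-free $w\in L^\infty(I;\C^1)$, put $u:=\hat u+w$. Let $f^-$ solve $\TT_uf^-=0$ with $f^-(T_*)=\hat f(T_*)$, and set
\[
g:=f^--\hat f,\qquad\NN[w]:=j_g-\rho_gu-\rho_{\hat f}\,w-(\curl w)u-(\curl\hat u)w .
\]
Subtracting the equation of $\hat u$, we see that $(f^-,u)$ solves the fluid equation with an additional force $h$ if and only if
\begin{equation}\label{eq:wN}
\partial_tw-\Delta w=\PP(\NN[w]+h).
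\end{equation}

\begin{lemma}\label{lem:brinkman}
There are $C_1,C_2$, depending only on the target and on $\eta$, such that for all small $\delta$, uniformly in $T_*$, and whenever $\|w\|_{L^\infty(I;\C^1)}\le1$,
\[
\|\NN[w]\|_\infty\le C_1,\qquad\|\NN[w]\|_\Phi\le C_2\tn{w}.
\]
\end{lemma}

\begin{proof}
Only the terms containing $g$ need an argument. We have $\TT_ug=-w\cdot\nabla_v\hat f$ and $g(T_*)=0$. With $(X_s,V_s):=Z(s,t,x,v)$, this gives
\[
g(t,x,v)=\int_t^{T_*}e^{d(t-s)}\,w(s,X_s)\cdot\nabla_v\hat f(s,X_s,V_s)\ud s .
\]
Since $u$ is bounded and $\delta\le1$, we have $|v|/3-C\le|V_s|\le|v|+C$. By \eqref{eq:gauss}, for some $c_1>0$,
\begin{equation}\label{eq:g}
|g(t,x,v)|\le Ce^{-2c_1|v|^2}\int_t^{T_*}|w(s,X_s)|\ud s .
\end{equation}
The $L^\infty$ bound follows.

Along the characteristic, Young's inequality gives
\[
\frac{\mathrm d}{\mathrm ds}\Phi(s,X_s)\ge\frac{\Psi'}2-C\theta|V_s|\ge-C\frac{\theta^2}{\Psi'}|V_s|^2\ge-C(T_*-s)^{-1/4}(1+|v|^2).
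\]
Hence $\Phi(t,x)\le\Phi(s,X_s)+C\delta^{3/4}(1+|v|^2)$ for $s\ge t$. If $C\delta^{3/4}\le c_1$, then \eqref{eq:g} yields
\[
e^{\Phi(t,x)}|g(t,x,v)|\le Ce^{-c_1|v|^2}\int_t^{T_*}|e^\Phi w|(s,X_s)\ud s .
\]
Multiply by $1+|v|$, integrate in $v$, and use the Cauchy-Schwarz inequality. After integration in $x$ we get
\[
\int e^{2\Phi}\Big(\int(1+|v|)|g|\ud v\Big)^2\ud x\le C\int_t^{T_*}\!\!\iint e^{-c_1|v|^2}|e^\Phi w|^2(s,X_s)\ud x\ud v\ud s .
\]
We change variables from $(x,v)$ to $(X_s,V_s)$. The Jacobian is bounded above and below, and $|v|\ge|V_s|-C$. So the right-hand side is at most $C\|w\|_\Phi^2$. Integration in $t$ gives $\|\rho_g\|_\Phi+\|j_g\|_\Phi\le C\|w\|_\Phi$.
\end{proof}

\section{Fixed point argument}\label{sec:fix}

In Sections \ref{sec:def} and \ref{sec:exist} the data are those of Theorem \ref{thm:main}, and we assume \eqref{eq:extra}.

\subsection{Definition of the operator}\label{sec:def}
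We fix the parameters in the following order.
\begin{enumerate}
\item We take $\delta\le T/2$ so that Proposition \ref{prop:stokes} and Lemma \ref{lem:brinkman} apply, and $C_*C_2\delta^{3/4}\le1/2$.
\item We take $0<\nu\le r_0<1$ with $\nu<T/2$. These numbers are specified in Section \ref{sec:exist}, and they depend only on $\delta$ and on the target.
\item We put $M:=M_0+T(\|\hat u\|_\infty+1)$ and $D:=\|\hat u\|_{L^\infty_t\C^{9/8}}+1$. We let $R\ge1$ be given by Lemma \ref{lem:moments}, for this $M$, for $f_0$, and for all $f_*\in\{\hat f(t):0\le t\le T\}$.
\item We let $T_1$, $\V$ and $\beta$ be given by Proposition \ref{prop:fast} for $R,D,\nu,u_0$.
\end{enumerate}
Set $T_*:=T_1+\delta<T$, $I:=(T_1,T_*)$ and $f_*:=\hat f(T_*)$. Extend $\V$ and $\beta$ by zero on $I$.

Let $\K$ be the set of pairs of divergence-free fields $(u,e)\in L^1(0,T_*;\C^1)\times\C^1(\T^d)$ such that, with $w:=(u-\hat u)|_I$,
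\[
\begin{array}{ll}
\textbf{(a)}\ \ \|u-\V-\V'\|_{L^1(0,T_1;L^\infty)}\le M_0,\qquad & \textbf{(b)}\ \ \|w\|_{L^\infty(I;\C^1)}\le1,\\[3pt]
\textbf{(c)}\ \ \tn{w}\le r_0, & \textbf{(d)}\ \ \|e\|_{\C^1}\le\nu .
\end{array}
\]
This set is convex and closed. It is nonempty: take $u=\V+\V'$ on $(0,T_1)$, $w=0$ and $e=0$. For $(u,e)\in\K$ we define $\Lambda(u,e)=(\tilde u,\tilde e)$ in three steps.

\textbf{1. Exchange of particles.} Let $f:=f[u]$, as in \eqref{eq:mix}. By (a) and (b), condition \eqref{eq:frame} holds. Thus $\rho:=\rho_f$ and $j:=j_f-\rho_f\V$ satisfy $\|\rho\|_\infty+\|j\|_\infty\le R$. By Proposition \ref{prop:fast}(i), $f=f^-$ on $I$.

\textbf{2. The final interval.} Apply Proposition \ref{prop:stokes} to $(F,e)$ with $F:=\NN[w]$. Call the result $(\tilde w,h_2,w_*)$, and put $\tilde u:=\hat u+\tilde w$ on $I$.

\textbf{3. The initial interval.} Apply Proposition \ref{prop:fast}(ii) to $(\rho,j,u_1)$ with $u_1:=\hat u(T_1)+w_*$. This defines a force $h_1$ and the field $\tilde u$ on $(0,T_1)$. Put $\tilde e:=\tilde u(T_1^-)-u_1$.

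\subsection{Existence of a fixed point}\label{sec:exist}
Schauder's theorem states that a continuous map of a nonempty closed convex subset of a Banach space into a relatively compact part of itself has a fixed point. We check these hypotheses.

\subsubsection{The set $\K$ is invariant}
By Lemma \ref{lem:brinkman}, $\|F\|_\Phi\le C_2r_0$ and $\|F\|_\infty\le C_1$. As $\Phi\ge0$, interpolation gives $\|F\|_{L^6(I\times\T^d)}\le Cr_0^{1/3}$. By \eqref{eq:smooth},
\[
\|w_*\|_{\C^{9/8}}+\|h_2\|_\infty\le C_\delta r_0 .
\]
The norm of $e^{t\Delta}\PP$ from $L^6$ to $\C^1$ is $O(t^{-3/4})$, and $t^{-3/4}\in L^{6/5}(0,1)$. Duhamel's formula therefore gives
\begin{equation}\label{eq:duh}
\|\tilde w\|_{L^\infty(I;\C^1)}\le C\big(\|e+w_*\|_{\C^1}+\|F+h_2\|_{L^6(I\times\T^d)}\big)\le C_\delta r_0^{1/3}.
\end{equation}
We fix $r_0$ so that $\|w_*\|_{\C^{9/8}}\le1$ and $\|\tilde w\|_{L^\infty_t\C^1}\le1$. Then $\|u_1\|_{\C^{9/8}}\le D$, so the third step is legitimate, and (b) holds for $\tilde u$.

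By \eqref{eq:gain} and the choice of $\delta$, we have $\tn{\tilde w}\le r_0/2+C_\delta\nu$. We fix $\nu$ so that $C_\delta\nu\le r_0/2$, which gives (c). Points (a) and (d) are the conclusions of Proposition \ref{prop:fast}(ii).

\subsubsection{Compactness and continuity}
The set of all $(\tilde u|_{(0,T_1)},\tilde e)$ is relatively compact, by Proposition \ref{prop:fast}(iii) and the bound on $u_1$. On $I$, the field $\tilde w$ solves the Stokes system with bounded initial datum and bounded force. Hence $\|\tilde w(t)\|_{\C^{9/8}}\le C_\delta(t-T_1)^{-15/16}$, and $\partial_t\tilde w$ is bounded in $L^\infty_tH^{-2}$. Ascoli's theorem gives compactness in $L^1(I;\C^1)$.

Let $(u_n,e_n)\to(u,e)$ in $\K$. By Lemma \ref{lem:moments}, $(\rho_n,j_n)\to(\rho,j)$ and $F_n\to F$ in $L^1$. Being bounded in $L^\infty$ and for $\|\cdot\|_\Phi$, the sequence $F_n$ converges in $L^6$, and weakly in the Hilbert space defined by $\|\cdot\|_\Phi$. By linearity and \eqref{eq:smooth}, $(h_{2,n},w_{*,n})$ converges weakly to $(h_2,w_*)$ and is bounded in every $\C^m$. So it converges in every $\C^m$. Then $\tilde w_n\to\tilde w$ by the linear estimate in \eqref{eq:duh}, and Proposition \ref{prop:fast}(iii) takes care of the initial interval.

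\subsubsection{The fixed point}
Let $(u,e)=\Lambda(u,e)$. Then
\[
u(T_1^-)=\hat u(T_1)+w_*+e=u(T_1^+),
\]
so $u\in\C^0([0,T_*];L^4_{\div})$. On $(0,T_1)$ we have $j+\rho(\V-u)=j_f-\rho_fu$, and on $I$ equation \eqref{eq:wN} holds. Since $w$ is continuous in $L^2$ and $\|w\|_\Phi<\infty$, we have $w(T_*)=0$. Also $f(T_*)=f^-(T_*)=\hat f(T_*)$.

We extend $(f,u)$ by $(\hat f,\hat u)$ on $[T_*,T]$. Formula \eqref{eq:mix} remains valid there, with $\beta=0$. With $h:=h_1+h_2\in\C_c^\infty((0,T)\times\omega)$, we have obtained a solution on $[0,T]$ of
\begin{equation}\label{eq:two}
\left\{\begin{array}{l}
f=f[u],\qquad\partial_tu-\Delta u+\PP(u\cdot\nabla u)=\PP(j_f-\rho_fu+h),\\[2pt]
(f,u)(0)=(f_0,u_0),\qquad(f,u)(T)=(\hat f,\hat u)(T).
\end{array}\right.
\end{equation}

\subsection{Uniqueness}

\begin{proposition}\label{prop:unique}
For given $f_0$, $u_0$ and $G$, system \eqref{eq:VNS} has at most one strong solution.
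\end{proposition}

\begin{proof}
Let $(f^1,u^1)$ and $(f^2,u^2)$ be two strong solutions. By Lemma \ref{lem:NS}, $u^i\in L^1_t\C^1\cap L^2_tL^\infty$. Consequently $u^i\in L^2_tH^1$ and $\partial_tu^i\in L^2_tH^{-1}$. Set $g:=f^1-f^2$ and $w:=u^1-u^2$. Then $\TT_{u^1}g=-\div_v(wf^2)$ and $g(0)=0$. If $Z$ is the flow of $u^1$ and $\varphi\in\C^1_c(\T^d\times\R^d)$, we have
\[
\iint g(t)\varphi=\int_0^t\!\!\iint f^2\,w\cdot\nabla_v\big[\varphi(Z(t,s,\cdot))\big]\ud x\ud v\ud s .
\]
Choose $k$ with $1+d/2<k<\gamma-d/2$. The flow is Lipschitz and changes $1+|v|$ by a bounded factor. Hence
\[
\Big|\iint g(t)\varphi\Big|\le C\big\|(1+|v|)^{-k}\nabla_{x,v}\varphi\big\|_2\int_0^t\|w(s)\|_2\ud s .
\]
By truncation in $v$, this applies to $\varphi=(v-u^1(t))\cdot w(t)$, for which the weighted norm is at most
\[
C(1+\|u^1\|_\infty)\|w\|_{H^1}+C\|\nabla u^1\|_\infty\|w\|_2 .
\]
The difference of the two Brinkman forces is $\int(v-u^1)g\ud v-\rho_{f^2}w$. The energy identity for $w$ and Young's inequality then give
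\[
\frac{\mathrm d}{\mathrm dt}\|w\|_2^2\le C\big(1+\|u^1\|_\infty^2+\|\nabla u^1\|_\infty+\|\nabla u^2\|_\infty\big)\sup_{s\le t}\|w(s)\|_2^2 .
\]
By Gronwall's lemma $w=0$, and then $g=0$.
\end{proof}

\section{End of the proof}\label{sec:end}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Assume first \eqref{eq:extra}, and let $(f,u,h)$ solve \eqref{eq:two}. It remains to produce $h$ by means of particles. Let $\mathcal M\in\C_c^\infty(\R^d)$ be even and nonnegative, with integral $1$. Let $m\in\C_c^\infty((0,T)\times\omega)$ be nonnegative and equal to $1$ on $\supp h$. Put
\begin{equation}\label{eq:fc}
f^c(t,x,v):=m(t,x)\,\mathcal M\big(v-u(t,x)-h(t,x)\big)\ge0 .
\end{equation}
Then $j_{f^c}-\rho_{f^c}u=mh=h$. Hence $(f+f^c,u)$ is a strong solution of \eqref{eq:VNS}, with the required initial and final values, for the control
\[
G:=\beta\sigma\Theta'(\E)(f^+-f^-)+\TT_uf^c .
\]
The first term is bounded by $C(1+|v|)^{-\gamma}$. On $\supp m$ the fields $u$ and $\nabla u$ are bounded, by Lemma \ref{lem:NS}, and $\partial_tu\in L^q$ for all finite $q$, by maximal regularity. So the second term has compact support and belongs to every such $L^q$. Uniqueness is Proposition \ref{prop:unique}, and (i) follows from \eqref{eq:mix} and \eqref{eq:fc}.

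Assume now the hypotheses of (ii). By Lemma \ref{lem:NS}, $u\in L^\infty(0,T;\C^{9/8})$. Suppose that $u\in L^\infty_t\C^s$ for some non-integer $s>1$. The derivatives of the flow and of $\E$ in $(x,v)$, of orders $1$ to $\lfloor s\rfloor$, are then bounded. So the derivatives of $f[u]$ up to order $\lfloor s\rfloor$ decay rapidly in $v$. It follows that $j_f-\rho_fu+h-u\cdot\nabla u\in L^\infty_t\C^{s-1}$, and Duhamel's formula gives $u\in L^\infty_t\C^{s'}$ for every $s'<s+1$. By iteration $u$ is smooth in $x$, and $f^\pm$ and $f$ are bounded in $\Sch$. The equations then give smoothness in time, and (ii) follows.

Finally we remove \eqref{eq:extra}. We use the result first on $[0,T/2]$, with target $(0,0)$. We then use it on $[T/2,T]$, with initial datum $(0,0)$ and target $(\hat f,\hat u)$. On this interval \eqref{eq:extra} holds by Lemma \ref{lem:NS}. The controlled solution vanishes near $t=T/2$, so the two pieces join smoothly.
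\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:second}]
By mollification we may assume that $u_1$ is smooth, and we may take $\nu<\min(1,T/2)$. Theorem \ref{thm:main} brings the system to $(0,0)$ at time $T/2$, and we can keep it there as long as we wish. So it suffices to go from $(0,0)$ to the desired state in some time $T_1<T/2$.

Let $R\ge1$ be given by Lemma \ref{lem:moments} for $M=M_0$, $f_0=0$ and $f_*=f_1$. Apply Proposition \ref{prop:fast} with $u_0=0$ and $D=\|u_1\|_{\C^{9/8}}+1$, and take $T_*=T_1$. Consider the closed convex set of divergence-free $u\in L^1(0,T_1;\C^1)$ satisfying \eqref{eq:M0}. Map such a $u$ to the solution of \eqref{eq:fast} associated with $(\rho_f,j_f-\rho_f\V,u_1)$, where $f=f[u]$. By Lemma \ref{lem:moments} and Proposition \ref{prop:fast}, Schauder's theorem applies. The fixed point satisfies $f(T_1)=f_1$ and $\|u(T_1)-u_1\|_{\C^1}\le\nu$. We add $f^c$ as in \eqref{eq:fc}.
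\end{proof}

\begin{proof}[Proof of Remark \ref{rem:mass}]
Let $(f,u)$ be the controlled solution, and let $\mu(t):=\iint(f_0-f(t))\ud x\ud v$. If the initial and final masses agree, then $\mu$ vanishes near $0$ and $T$, and $\mu\in W^{1,q}$ for all finite $q$. Adding $\mu(t)\sigma(x)\mathcal M(v-u)$ to $f$ makes the total mass constant and does not change the Brinkman force.

For the second variant, replace \eqref{eq:fc} by $f^c:=(2\pi)^{-d/2}e^{-|v|^2/2}\,v\cdot h$. Then $\rho_{f^c}=0$ and $j_{f^c}=h$, and $\TT_uf^c$ contains no derivative of $u$.
\end{proof}

\section{Conclusion and perspectives}\label{sec:concl}

On the torus, a kinetic control in any open set steers both phases of the spray, globally and in any time. The Gaussian bound \eqref{eq:gauss} enters only through Lemma \ref{lem:brinkman}. We do not know whether the fluid can be driven exactly onto a trajectory with polynomial tails, although Theorem \ref{thm:second} reaches such distribution functions exactly.

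Bounded domains are the other natural question. For the fluid alone, global controllability with no-slip walls is the subject of the recent preprint \cite{HLZ}. For the spray, uniform flows are no longer available, so Proposition \ref{prop:sweep} would need a substitute that takes the reflections into account.

\appendix

\section{Auxiliary results on potential flows}

The first lemma is a version of Coron's construction \cite{Coron96,CF}.

\begin{lemma}\label{lem:flush}
There is $a\in\C_c^\infty((0,1)\times\omega;\R^d)$ such that every trajectory of $\ub:=\PP a$ meets $\omega$ at some time in $(0,1)$.
\end{lemma}

\begin{proof}
Let $B\Subset\omega$ be a small ball and let $x\notin\overline B$. We claim that $a\mapsto\PP a(x)$ maps $\C_c^\infty(B;\R^d)$ onto $\R^d$. Let $\mathcal G$ be the Green function of $\T^d$. If a vector $e$ is orthogonal to the range, then $\nabla\partial_e\mathcal G=0$ on $x-B$. Now $\partial_e\mathcal G$ is harmonic on the connected set $\T^d\setminus\{0\}$, so it is constant there. Its singularity at $0$ forces $e=0$.

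Given $x\notin\omega$, join it to a point of $\omega\setminus\overline B$ by a smooth path $\mathsf c:[0,1]\to\T^d\setminus\overline B$ that is constant near its ends. By the claim and a partition of unity in time, there is $a\in\C_c^\infty((0,1)\times B)$ with $\PP a(\tau,\mathsf c(\tau))=\mathsf c'(\tau)$. The flow of $\PP a$ carries a neighbourhood of $x$ into $\omega$. Continuing with $-a(2-\tau)$ returns every point to its initial position. Finitely many such neighbourhoods cover $\T^d\setminus\omega$. We concatenate the corresponding fields and rescale time.
\end{proof}

Consider the linearised Euler equation
\begin{equation}\label{eq:euler}
\partial_\tau y+\PP(\ub\cdot\nabla y+y\cdot\nabla\ub)=\PP g,\qquad\div y=0,\qquad\tau\in(0,1).
\end{equation}
For divergence-free fields $b$ and $y$ we have
\begin{equation}\label{eq:comm}
\PP(b\cdot\nabla y)=b\cdot\nabla y-\nabla\Delta^{-1}\div(y\cdot\nabla b).
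\end{equation}
Thus \eqref{eq:euler} is a smooth transport equation perturbed by an operator of order zero. This equation and its adjoint are well posed in $L^4$ and in every $H^s$, $s\in\Z$. Let $\LL g:=y(1)$, where $y$ is the solution with $y(0)=0$.

\begin{lemma}\label{lem:Gamma}
For every $\alpha>0$ there is a bounded linear operator of finite rank $\Gamma:L^2_{\div}\to\C_c^\infty((0,1)\times\omega)$ such that, for $y\in L^4_{\div}$,
\[
\|\LL\Gamma y\|_4\le2\|y\|_4,\qquad\|\LL\Gamma y-y\|_{H^{-2}}\le\alpha\|y\|_4 .
\]
\end{lemma}

\begin{proof}
We first show that $\LL(\C_c^\infty((0,1)\times\omega))$ is dense among the divergence-free fields of $H^1$, and hence in $L^4_{\div}$. Let a divergence-free $\varphi_1\in H^{-1}$ annihilate this space, and solve
\[
\partial_\tau\varphi+\PP\Big(\ub\cdot\nabla\varphi-\sum_i\varphi_i\nabla\ub_i\Big)=0,\qquad\varphi(1)=\varphi_1 .
\]
By duality, $\varphi=0$ in $(0,1)\times\omega$. Since $\curl\ub$ has compact support in this set, $\sum_i\varphi_i\nabla\ub_i=\varphi\cdot\nabla\ub$. The field $\ub\cdot\nabla\varphi-\varphi\cdot\nabla\ub$ is divergence free, so the projector can be dropped:
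\[
\partial_\tau\varphi+\ub\cdot\nabla\varphi-\varphi\cdot\nabla\ub=0 .
\]
The support of $\varphi$ is therefore transported by $\ub$. By Lemma \ref{lem:flush} it is empty, and $\varphi_1=0$.

Now let $\Pi$ be the convolution with a Fej\'er kernel such that $\|\Pi-\mathrm{Id}\|_{L^2\to H^{-2}}\le\alpha/2$. It is a contraction of $L^4_{\div}$ with finite rank. Approximating a basis of its range, we find a linear $\Gamma_0$ with $\|\LL\Gamma_0z-z\|_4\le\min(1,\alpha/2)\|z\|_4$ on this range. Take $\Gamma:=\Gamma_0\Pi$.
\end{proof}

\section{The Navier-Stokes system with drag}

The arguments of this appendix are classical (see \cite{FJR} for the $L^q$ theory). Let $J=[0,\ell]$ with $\ell\le\max(T,1)$, and let $\rho,S\in L^\infty(J\times\T^d)$. Consider
\begin{equation}\label{eq:NS}
\partial_tu-\Delta u+\PP(u\cdot\nabla u+\rho u)=\PP S,\qquad u(0)\in L^4_{\div}.
\end{equation}
For bounded $t>0$ and $d\le3$, the heat kernel satisfies
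\begin{equation}\label{eq:kernel}
\begin{gathered}
\|e^{t\Delta}\PP\|_{L^4\to\C^s}\le Ct^{-s/2-3/8}\qquad(s=0,1,\tfrac98),\\
\|e^{t\Delta}\PP\div\|_{L^2\to L^4}+\|e^{t\Delta}\PP\div\|_{L^4\to L^\infty}\le Ct^{-7/8}.
\end{gathered}
\end{equation}

\begin{lemma}\label{lem:NS}
\begin{enumerate}
\item[(a)] Equation \eqref{eq:NS} has a unique maximal solution continuous in $L^4$. It can be continued as long as $\|u\|_4$ is bounded.
\item[(b)] If $\|u\|_{L^\infty_tL^4}+\|\rho\|_\infty+\|S\|_\infty\le D$, then
\[
\|u(t)\|_\infty\le C_Dt^{-3/8},\qquad\|u(t)\|_{\C^{9/8}}\le C_Dt^{-15/16}.
\]
If also $\|u(0)\|_{\C^{9/8}}\le D$, then $\|u(t)\|_{\C^{9/8}}\le C_D$ and $\|u(t)-u(0)\|_{\C^1}\le C_Dt^{1/16}$.
\item[(c)] A sequence of solutions satisfying the first hypothesis of (b) has a subsequence that converges in $L^1_t\C^1$, and in $\C^1$ at each time $t>0$. The limit solves \eqref{eq:NS}, with the weak limits of the initial data and of $\rho$ and $S$.
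\end{enumerate}
\end{lemma}

\begin{proof}
Write $u\cdot\nabla u=\div(u\otimes u)$. By \eqref{eq:kernel}, the Duhamel map is a contraction on a ball of $\C^0_tL^4$, for a time depending only on bounds for $\|u(0)\|_4$, $\rho$ and $S$. This gives (a).

We have $\|u\cdot\nabla u\|_4\le C\|u\|_4\|u\|_{\C^{9/8}}$. So, for a time depending only on $D$, the map is also a contraction for the norm $\sup_t(\|u\|_4+t^{15/16}\|u\|_{\C^{9/8}})$. If $\|u(0)\|_{\C^{9/8}}\le D$, the same holds for the norm $\sup_t\|u\|_{\C^{9/8}}$. Restarting at later times gives the $\C^{9/8}$ bounds on $J$. The other two bounds in (b) follow by inserting these in Duhamel's formula.

Point (c) follows from (b), from the bound for $\partial_tu$ in $L^\infty_tH^{-2}$, and from Ascoli's theorem.
\end{proof}

The next estimate does not involve the size of the drift, but only the time integral of its gradient.

\begin{lemma}\label{lem:L4}
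For every $D$ there are $C_D,\ell_D>0$ such that the following holds for $\ell\le\ell_D$. Let $b$ be smooth and divergence free, let $\tilde S$ be bounded, and assume
\[
\|\nabla b\|_{L^1_tL^\infty}+\|\rho\|_\infty+\|\tilde S\|_{L^1_tL^4}+\|r(0)\|_4\le D .
\]
Then the divergence-free solution of
\begin{equation}\label{eq:r}
\partial_tr-\Delta r+\PP\big((b+r)\cdot\nabla r+r\cdot\nabla b+\rho r\big)=\PP\tilde S
\end{equation}
exists on $J$, with $\|r\|_{L^\infty_tL^4}\le C_D$ and $\|r\|_{L^1_tL^\infty}\le C_D\ell^{1/8}$.
\end{lemma}

\begin{proof}
The field $b+r$ solves an equation of the form \eqref{eq:NS}, so a priori bounds suffice. After a time-dependent translation in $x$, we may assume that $b$ has zero mean. Then $\|b\|_{L^1_tL^\infty}\le CD$. By \eqref{eq:comm}, the equation reads
\[
\partial_tr-\Delta r+(b+r)\cdot\nabla r+\nabla\pi=H,\qquad\pi:=-\Delta^{-1}\div\div(r\otimes r),
\]
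where $\|H\|_4\le C(\|\nabla b\|_\infty+\|\rho\|_\infty)\|r\|_4+C\|\tilde S\|_4$ and $\|\pi\|_3\le C\|r\|_6^2$. Testing with $|r|^2r$ gives
\[
\frac14\frac{\mathrm d}{\mathrm dt}\|r\|_4^4+\frac12\big\|\nabla|r|^2\big\|_2^2\le\|H\|_4\|r\|_4^3+\frac14\big\|\nabla|r|^2\big\|_2^2+C\|r\|_6^6 .
\]
Since $d\le3$, we have $\|r\|_6^6\le C\|r\|_4^3\,\||r|^2\|_{H^1}^{3/2}$. Hence $Y:=1+\|r\|_4^4$ satisfies
\[
Y'+c\big\||r|^2\big\|_{H^1}^2\le C\big(\|\nabla b\|_\infty+\|\rho\|_\infty+\|\tilde S\|_4\big)Y+CY^3 .
\]
For $\ell\le\ell_D$ this bounds $r$ in $L^\infty_tL^4$, and $r\otimes r$ in $L^2_tL^4$. In particular $Q:=b\otimes r+r\otimes b+r\otimes r$ is bounded in $L^1_tL^4$. Finally,
\[
r(t)=e^{t\Delta}r(0)+\int_0^te^{(t-s)\Delta}\PP\big(\tilde S-\rho r-\div Q\big)\ud s,
\]
and \eqref{eq:kernel} gives the $L^1_tL^\infty$ bound.
\end{proof}

\section{A Carleman estimate}

We adapt the computation of Fursikov and Imanuvilov \cite{FI96} to the weights \eqref{eq:weights}.

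\begin{lemma}\label{lem:carleman}
There exist $\eta\in\C^\infty(\T^d)$ and $\delta_0,s_0,C>0$ such that, for every $\varphi\in\C_c^\infty((-2\delta_0,0)\times\T^d)$,
\begin{equation}\label{eq:carlpar}
\|e^{-\Phi}\varphi\|_{L^2}\le C\|\theta^{-3/2}e^{-\Phi}(\partial_t+\Delta)\varphi\|_{L^2}+C\|1_{\omega_0}e^{-\Phi}\varphi\|_{L^2},
\end{equation}
and, for every $s\ge s_0$ and $\varphi\in H^2(\T^d)$,
\begin{equation}\label{eq:carlell}
s^{3/2}\|e^{-s\eta}\varphi\|_2+s^{1/2}\|e^{-s\eta}\nabla\varphi\|_2\le C\|e^{-s\eta}\Delta\varphi\|_2+Cs^{3/2}\|1_{\omega_0}e^{-s\eta}\varphi\|_2 .
\end{equation}
\end{lemma}

\begin{proof}
Moving the critical points of a Morse function by a diffeomorphism, we get $\psi\in\C^\infty(\T^d)$ with $\nabla\psi\neq0$ outside $\omega_0$. Let $K_0:=\|\nabla^2\psi\|_\infty$, and put
\[
\eta:=-e^{\mu\psi},\qquad\mathfrak m:=(4K_0+1)\mu e^{\mu\psi}.
\]
Since $-\nabla^2\eta=\mu e^{\mu\psi}(\mu\nabla\psi\otimes\nabla\psi+\nabla^2\psi)$, we have
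\begin{equation}\label{eq:convex}
\begin{gathered}
-4\nabla^2\eta+\mathfrak m\,\mathrm{Id}\ge\mu e^{\mu\psi}\,\mathrm{Id},\\
-4\nabla^2\eta(\nabla\eta,\nabla\eta)-\mathfrak m|\nabla\eta|^2\ge\mu e^{\mu\psi}|\nabla\eta|^2\big(4\mu|\nabla\psi|^2-8K_0-1\big).
\end{gathered}
\end{equation}
We fix $\mu$ so that the last expression is positive on $\T^d\setminus\omega_0$.

Let $\phi:=\Phi+\frac32\log\theta$ and $z:=e^{-\phi}\varphi$. Then $e^{-\phi}(\partial_t+\Delta)\varphi=P_1z+P_2z$, where
\[
P_1:=\Delta+|\nabla\phi|^2+\phi_t,\qquad P_2:=\partial_t+2\nabla\phi\cdot\nabla+\Delta\phi .
\]
Integrations by parts give
\begin{align*}
2\langle P_1z,P_2z\rangle&=-4\iint\nabla^2\phi(\nabla z,\nabla z)-4\iint\nabla^2\phi(\nabla\phi,\nabla\phi)z^2\\
&\qquad+\iint\big(\Delta^2\phi-\phi_{tt}-4\nabla\phi\cdot\nabla\phi_t\big)z^2,\\
-\langle P_1z,\theta\mathfrak mz\rangle&=\iint\theta\mathfrak m\big(|\nabla z|^2-|\nabla\phi|^2z^2\big)-\iint\theta\big(\tfrac12\Delta\mathfrak m+\mathfrak m\phi_t\big)z^2 .
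\end{align*}
We have $\nabla\phi=\theta\nabla\eta$ and $\theta+|\phi_{tt}|+\theta|\theta'|+\theta|\phi_t|\le C\theta^{17/6}$. By \eqref{eq:convex}, the sum of the two right-hand sides is at least
\[
c\iint\big(\theta|\nabla z|^2+\theta^3z^2\big)-C\iint1_{\omega_0}\theta^3z^2-C\iint\theta^{17/6}z^2 .
\]
The sum of the two left-hand sides is at most $\|P_1z+P_2z\|_{L^2}^2+C\iint\theta^2z^2$. For $\delta_0$ small the terms of lower order in $\theta$ are absorbed, and we obtain \eqref{eq:carlpar}. The same computation, with $\phi=s\eta$, with $s$ in place of $\theta$, and without the time variable, gives \eqref{eq:carlell}.
\end{proof}

\end{document}
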